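\documentclass[11pt,reqno]{amsart}

\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Int{int}
\DeclareMathOperator\BS{BS}

\begin{document}

\begin{abstract}
Peralta-Salas, Perrella and Pfefferl\'e proved that the minimisers of Woltjer's variational problem are rotationally symmetric on thin standard solid tori, while on certain tall solid tori of revolution no minimiser is symmetric. We give short proofs of both theorems, with explicit constants. The asymmetry follows from one elementary test field, needs no computer assistance, and holds for every choice of the inner and outer radii. The symmetry follows from an energy identity and two Poincar\'e inequalities on the disk.
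\end{abstract}

\title[Symmetry breaking in Woltjer's variational problem]{A short proof of symmetry breaking in Woltjer's variational problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $(r,\varphi,z)$ be cylindrical coordinates on $\RR^3$ and let $\Sigma$ be a smoothly embedded closed disk in the half-plane $\{(r,z): r>0\}$. Rotating $\Sigma$ about the $z$-axis produces a \emph{smooth solid torus of revolution} $\cR=\cR_\Sigma$. Writing $n$ for its outward unit normal, the magnetic fields on $\cR$ form the space
\begin{equation*}
\cB(\cR)=\{B\in C^\infty(\cR,\RR^3): \Div B=0,\ B\cdot n=0\}.
\end{equation*}

The energy and the helicity of such a field are
\begin{equation*}
\cE(B)=\int_\cR |B|^2,\qquad \cH(B)=\int_\cR B\cdot\BS(B),\qquad\text{where}\quad \BS(B)(x)=\frac1{4\pi}\int_\cR B(y)\times\frac{x-y}{|x-y|^3}\,dy.
\end{equation*}
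Woltjer's problem \cite{W58,AK21} is to minimise $\cE$ on $\cB(\cR)$ with $\cH$ prescribed. It leads to the spectral problem
\begin{equation}\label{eq:spectral}
\curl B=\lambda B,\qquad B\cdot n=0,\qquad \int_{\partial D}B\cdot dl=0,
\end{equation}
where $D$ ranges over the embedded closed disks in $\RR^3\setminus\Int\cR$ with $\partial D\subset\partial\cR$. The last condition is called \emph{Amp\`erian}, and a nonzero smooth solution with $\lambda\neq0$ is an \emph{Amp\`erian curl eigenfield}. The only fact about this spectrum that we take from the literature is its classical variational principle \cite{LA91,CDG01}.

\begin{theorem}\label{thm:var}
Problem \eqref{eq:spectral} has a smallest positive eigenvalue $\lambda_1=\lambda_1(\cR)$, and
\begin{equation}\label{eq:var}
\lambda_1\cH(B)\le\cE(B)\qquad\text{for all } B\in\cB(\cR).
\end{equation}
The minimisers of $\cE$ at a given positive helicity are the eigenfields of $\lambda_1$ with that helicity.
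\end{theorem}

We call a field \emph{symmetric} if it is invariant under rotations about the $z$-axis. The question is whether the eigenfields of $\lambda_1$, which we call \emph{first eigenfields}, are symmetric.

The same question has been studied on other domains. On balls and spherical shells every first eigenfield has an axis of symmetry \cite{CDGT00}. In long solid cylinders, computations \cite{B81,F81} and experiments \cite{GBD13} point instead to non-symmetric states, modelled on Taylor's helical state \cite{T86}. On standard solid tori the numerical evidence favours symmetry \cite{T91}. Peralta-Salas, Perrella and Pfefferl\'e \cite{PPP25} then proved that both behaviours occur among solid tori of revolution. Our purpose is to give short proofs of their two theorems, in stronger forms.

For $0<a<R$, let $D_{a,R}$ be the closed disk with centre $(R,0)$ and radius $a$, and write $\cR_{a,R}=\cR_{D_{a,R}}$. The first result is \cite[Theorem 1.2]{PPP25}, with an explicit range in place of sufficiently small $a$.

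\begin{theorem}\label{thm:sym}
If $0<a\le R/11$, then $\lambda_1(\cR_{a,R})$ is simple and its eigenfield is symmetric.
\end{theorem}

The main result goes in the opposite direction.

\begin{theorem}\label{thm:asym}
Let $0<a<b$ and $L\ge 13b^2/(b-a)$, and set $\cC_{a,b,L}=\{a\le r\le b,\ |z|\le L/2\}$. If $\cR$ is a smooth solid torus of revolution with
\begin{equation*}
\cC_{a,b,L}\subset\cR\subset\{a\le r\le b\},
\end{equation*}
then no first eigenfield on $\cR$ is symmetric.
\end{theorem}

\begin{remark}\label{rem:thms}
We record three consequences.
\begin{enumerate}
\item Given $b>0$, \cite[Theorem 1.3]{PPP25} provides \emph{some} $a$, $L$ and $N$ such that the conclusion of Theorem \ref{thm:asym} holds whenever $\cC_{a,b,kL}\subset\cR\subset\cC_{a,b,(k+1)L}$ for an integer $k\ge N$ and $\partial\cR$ contains the lateral walls of $\cC_{a,b,kL}$. By Theorem \ref{thm:asym}, one may take \emph{any} $a\in(0,b)$, any $L>0$ and any $N\ge 13b^2/((b-a)L)$.
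\item \label{item:stretch} Every smooth solid torus of revolution has no symmetric first eigenfield once it is stretched enough along its axis. This covers, for example, tall elliptical cross-sections. The proof is at the end of Section \ref{sec:asym}.
\item A reflection in a plane containing the axis preserves $\cR$ and changes the sign of curl, so both theorems hold for the first negative eigenvalue as well.
\end{enumerate}
\end{remark}

The proofs in \cite{PPP25} develop an antisymmetric curl spectrum on Riemannian 3-manifolds, transfer the problem to flat tubes, and solve it there with Bessel functions. The radius $a$ in the asymmetry theorem is found from a sign change of a Bessel determinant, one of the signs being verified by computer. We work on $\cR$ throughout and never solve for a non-symmetric eigenfield.

For Theorem \ref{thm:asym} we insert into \eqref{eq:var} the curl of
\begin{equation*}
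u(r,z)\big(\cos(\varphi+tz)\,e_z-\mu r\sin(\varphi+tz)\,e_r\big).
\end{equation*}
When $t=0$, these fields tie with the best symmetric fields in the limit of infinite height. The twist $t$ leaves the helicity unchanged and lowers the energy to first order, which breaks the tie. For Theorem \ref{thm:sym}, an integration by parts on the cross-section shows that all nonzero Fourier modes in $\varphi$ of a first eigenfield vanish. The only numerical input there consists of three classical eigenvalues of the Laplacian on a disk.

Several ingredients come from earlier work. The reduction of symmetric eigenfields to a scalar problem is standard, see \cite{C99}. From \cite{PPP25} we take the choice of domains, the use of the azimuthal mode one, and the idea of cutting off a potential with no $e_\varphi$ component by a cosine in $z$. The identity \eqref{eq:identity} is a planar form of the helicity formula in \cite[Lemma 6.3]{PPP25}, and the factor $\sqrt{(R-a)/(R+a)}$ below also appears in that paper. The shape of the test field is suggested by Taylor's helical state and by the invariance of helicity under volume-preserving maps \cite{AK21}. No result of \cite{PPP25} is assumed.

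Section \ref{sec:prelim} collects the scalar facts that we need. Theorems \ref{thm:sym} and \ref{thm:asym} are proved in Sections \ref{sec:sym} and \ref{sec:asym}, each from a single lemma. These two lemmas are independent and are proved in Sections \ref{sec:planar} and \ref{sec:twist}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $\|\cdot\|_r$ for the $L^2$ norms on $\Sigma$ with respect to $dr\,dz$ and $r\,dr\,dz$. On $\Sigma$, the operators $\nabla$, $\Div$ and $\Delta$ are the planar ones in $(r,z)$, and $J(v_1,v_2)=(-v_2,v_1)$. The dot product is extended bilinearly to complex vectors.

\subsection{The symmetric Amp\`erian curl spectrum}
Write $B=B_re_r+B_\varphi e_\varphi+B_ze_z$ in the orthonormal cylindrical frame, so that $B$ is symmetric exactly when its components do not depend on $\varphi$. Recall that
\begin{equation}\label{eq:curl}
\curl B=\Big(\frac{\partial_\varphi B_z}{r}-\partial_zB_\varphi\Big)e_r+(\partial_zB_r-\partial_rB_z)\,e_\varphi+\frac{\partial_r(rB_\varphi)-\partial_\varphi B_r}{r}\,e_z.
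\end{equation}
The symmetric eigenfields are governed by
\begin{equation*}
G=-\partial_r^2-\frac1r\partial_r+\frac1{r^2}-\partial_z^2,
\end{equation*}
which the substitution $u\mapsto ru$ turns into the Grad--Shafranov operator. By standard scalar elliptic theory, its first Dirichlet eigenvalue $\sigma(\Sigma)$ is simple, has a smooth eigenfunction, and is given by
\begin{equation}\label{eq:sigma}
\sigma(\Sigma)=\min_{\substack{u\in H^1_0(\Sigma)\\ \|u\|_r=1}}\big(Q(u)+\|\partial_zu\|_r^2\big),\qquad Q(u)\coloneqq\|\partial_ru\|_r^2+\|u/r\|_r^2.
\end{equation}
The next fact is known \cite{C99}. We include its proof for completeness.

\begin{proposition}\label{prop:GS}
For $\lambda\ne0$, the map $B\mapsto B_\varphi$ is a linear isomorphism from the space of symmetric solutions of \eqref{eq:spectral} onto $\{u\in C^\infty(\Sigma): Gu=\lambda^2u,\ u|_{\partial\Sigma}=0\}$. In particular, $\lambda_1^2\le\sigma(\Sigma)$, with equality if and only if some first eigenfield is symmetric.
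\end{proposition}

\begin{proof}
Let $B$ be symmetric and $u=B_\varphi$. By \eqref{eq:curl}, $\curl B=\lambda B$ is equivalent to
\begin{equation*}
\lambda r(B_r,B_z)=J\nabla(ru),\qquad Gu=\lambda^2u.
\end{equation*}
Given these equations, $B\cdot n=0$ says that $ru$ equals a constant $c$ on $\partial\Sigma$. The circulation of $B$ along each parallel circle of $\partial\cR$ is then $2\pi c$. A parallel of least radius bounds a flat disk outside $\cR$, so the Amp\`erian condition forces $c=0$.

Conversely, let $c=0$. Since $\curl B\cdot n=0$, the circulation along a loop in $\partial\cR$ depends only on its homology class in $\partial\cR$. A loop bounding a disk outside $\cR$ has linking number zero with an interior parallel, so it is homologous to a multiple of a parallel. Its circulation therefore vanishes.
\end{proof}

\subsection{Two Poincar\'e inequalities}
This subsection is needed only for Theorem \ref{thm:sym}. Separation of variables \cite[Chapter V]{CH53} gives the following facts about $-\Delta$ on a disk of radius $a$. The first Dirichlet eigenvalue is $(j_{0,1}/a)^2$, with a radial eigenfunction. The first nonzero Neumann eigenvalue is $(j'_{1,1}/a)^2$. Finally, since $J_0'=-J_1$, the number $(j_{1,1}/a)^2$ is both the first nonzero Neumann eigenvalue among radial functions and the first Dirichlet eigenvalue among functions with zero angular average. Here $j_{0,1}$, $j'_{1,1}$ and $j_{1,1}$ are the first positive zeros of the Bessel functions $J_0$, $J_1'$ and $J_1$, and by \cite[Table 9.5]{AS64},
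\begin{equation*}
j_{0,1}<2.405,\qquad j'_{1,1}>1.84,\qquad j_{1,1}>3.83.
\end{equation*}

\begin{lemma}\label{lem:poincare}
Let $\Sigma=D_{a,R}$ and let $\langle\cdot\rangle$ denote the mean over $\Sigma$ with respect to $dr\,dz$. For complex-valued $p\in H^1(\Sigma)$ and $q\in H^1_0(\Sigma)$,
\begin{equation*}
\|p-\langle p\rangle\|\le\frac{a}{1.84}\|\nabla p\|,\qquad \|q-\langle q\rangle\|\le\frac{a}{3.83}\|\nabla q\|.
\end{equation*}
\end{lemma}

\begin{proof}
The first inequality comes from the Neumann eigenvalue. For the second, let $q_0$ be the angular average of $q$ about the centre of the disk. The function $q_0-\langle q\rangle$ is radial with mean zero, while $q-q_0$ vanishes on $\partial\Sigma$ and has zero angular average. Hence both satisfy $\|v\|^2\le (a/j_{1,1})^2\|\nabla v\|^2$. They are orthogonal in $L^2$, as are their gradients, so their sum satisfies the same inequality.
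\end{proof}

\section{Proof of Theorem \ref{thm:sym}}\label{sec:sym}

Let $\Sigma=D_{a,R}$ with $a\le R/11$. We test \eqref{eq:sigma} with the first Dirichlet eigenfunction $u$ of $-\Delta$. Since $u^2$ and $|\nabla u|^2$ are even in $r-R$, we have $\|u\|_r^2=R\|u\|^2$ and $\|\nabla u\|_r^2=R\|\nabla u\|^2$. With Proposition \ref{prop:GS}, this gives
\begin{equation}\label{eq:upper}
a^2\lambda_1^2\le a^2\sigma(\Sigma)\le j_{0,1}^2+\frac{a^2}{(R-a)^2}<2.405^2+0.01<\frac{35}{6}.
\end{equation}
The non-symmetric modes are controlled by the following inequality, proved in Section \ref{sec:planar}.

\begin{lemma}\label{lem:planar}
If $\Sigma=D_{a,R}$ and $W\in C^\infty(\Sigma,\CC^2)$ is tangent to $\partial\Sigma$, then
\begin{equation*}
\Big|\int_\Sigma JW\cdot\overline W\,dr\,dz\Big|\le\frac{2a}{\sqrt7}\,\|W\|\,\|\Div W\|.
\end{equation*}
\end{lemma}

Let $B$ be a first eigenfield and fix an integer $m\neq0$. Let $W$ and $h$ be the coefficients of $e^{im\varphi}$ in the Fourier series of $r(B_r,B_z)$ and of $B_\varphi$. Then $W$ is tangent to $\partial\Sigma$. The $e_r$ and $e_z$ components of $\curl B=\lambda_1B$, together with $\Div B=0$, give
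\begin{equation*}
\lambda_1JW=\frac{im}{r}W-\nabla(rh),\qquad \Div W=-imh.
\end{equation*}
Multiplying the first equation by $\overline W$, integrating by parts and using the second, we get
\begin{equation}\label{eq:identity}
\lambda_1\int_\Sigma JW\cdot\overline W\,dr\,dz=imE,\qquad E\coloneqq\int_\Sigma\Big(\frac{|W|^2}{r}+r|h|^2\Big)dr\,dz.
\end{equation}
As $\|\Div W\|=|m|\,\|h\|$, Lemma \ref{lem:planar} yields $E\le \frac{2a\lambda_1}{\sqrt7}\|W\|\,\|h\|$. On the other hand,
\begin{equation*}
E\ge\frac{\|W\|^2}{R+a}+(R-a)\|h\|^2\ge2\sqrt{\frac{R-a}{R+a}}\,\|W\|\,\|h\|\ge2\sqrt{\frac56}\,\|W\|\,\|h\|.
\end{equation*}
Thus $E\le a\lambda_1\sqrt{6/35}\,E$, and \eqref{eq:upper} forces $E=0$.

This holds for every $m\ne0$, so every first eigenfield is symmetric. By Proposition \ref{prop:GS}, $\lambda_1^2=\sigma(\Sigma)$ and the eigenspace of $\lambda_1$ is isomorphic to the first Dirichlet eigenspace of $G$, which is one-dimensional. \qed

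\section{Proof of Theorem \ref{thm:asym}}\label{sec:asym}

By Proposition \ref{prop:GS}, it suffices to show that $\lambda_1^2<\sigma(\Sigma)$. We use the following bound, proved in Section \ref{sec:twist}. Its advantage over \eqref{eq:sigma} lies in the term $-1/b^2$.

\begin{lemma}\label{lem:twist}
If $\Sigma\subset\{r\le b\}$ and $u\in H^1_0(\Sigma)$ is real-valued with $\|u\|_r=1$, then
\begin{equation*}
\lambda_1(\cR_\Sigma)^2\le\Big(Q(u)-\frac1{b^2}\Big)\big(1+b^2\|\partial_zu\|_r^2\big).
\end{equation*}
\end{lemma}

Let $\cR=\cR_\Sigma$ be as in the theorem, and let $f$ attain the minimum
\begin{equation*}
\nu\coloneqq\min\Big\{\int_a^b\Big(f'^2+\frac{f^2}{r^2}\Big)r\,dr:\ f\in H^1_0(a,b),\ \int_a^bf^2\,r\,dr=1\Big\}\ge\frac1{b^2}.
\end{equation*}
Since $\Sigma\subset\{a\le r\le b\}$, applying the definition of $\nu$ on each horizontal line gives $Q(u)\ge\nu\|u\|_r^2$ for all $u\in H^1_0(\Sigma)$. Hence $\sigma(\Sigma)\ge\nu$.

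Now take $u=\sqrt{2/L}\,f(r)\cos(\pi z/L)$ on $[a,b]\times[-L/2,L/2]$, extended by zero to $\Sigma$. Then $\|u\|_r=1$, $Q(u)=\nu$ and $\|\partial_zu\|_r=\pi/L$. Provided that $L\ge\pi b^2\sqrt\nu$, Lemma \ref{lem:twist} gives
\begin{equation*}
\lambda_1^2\le\Big(\nu-\frac1{b^2}\Big)\Big(1+\frac{\pi^2b^2}{L^2}\Big)\le\Big(\nu-\frac1{b^2}\Big)\Big(1+\frac1{b^2\nu}\Big)=\nu-\frac1{b^4\nu}<\sigma(\Sigma).
\end{equation*}

It only remains to check the constant $13$. Put $d=b-a$ and $g=(r-a)(b-r)$. By symmetry about the midpoint of $[a,b]$,
\begin{equation*}
\int_a^bg^2\,r\,dr=\frac{(a+b)d^5}{60},\qquad \int_a^bg'^2\,r\,dr=\frac{(a+b)d^3}{6},
\end{equation*}
while $\int_a^bg^2r^{-1}dr\le\int_a^b(r-a)(b-r)^2dr=d^4/12$. Therefore $\nu\le 10/d^2+5/((a+b)d)\le15/d^2$, and so $\pi b^2\sqrt\nu<13b^2/d\le L$. \qed

\begin{proof}[Proof of \eqref{item:stretch} in Remark \ref{rem:thms}]
Given any cross-section $\Sigma$, let $b=\max_\Sigma r$ and $\Sigma_s=\{(r,sz):(r,z)\in\Sigma\}$. The bijection $u\mapsto s^{-1/2}u(r,z/s)$ from $H^1_0(\Sigma)$ to $H^1_0(\Sigma_s)$ preserves $\|u\|_r$ and $Q(u)$, and divides $\|\partial_zu\|_r$ by $s$. Hence $\sigma(\Sigma_s)\ge\nu_0$ for all $s>0$, where $\nu_0$ is the infimum of $Q(u)$ over $u\in H^1_0(\Sigma)$ with $\|u\|_r=1$. Fix such a $u$ with $Q(u)<\nu_0+b^{-2}$. Lemma \ref{lem:twist} gives $\limsup_{s\to\infty}\lambda_1(\cR_{\Sigma_s})^2\le Q(u)-b^{-2}<\nu_0$, and Proposition \ref{prop:GS} applies.
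\end{proof}

\section{Proof of Lemma \ref{lem:planar}}\label{sec:planar}

All integrals in this section are over $\Sigma$, with respect to $dr\,dz$. Since $W$ is tangent to $\partial\Sigma$, its divergence has mean zero, so we can solve $\Delta p=\Div W$ with $\partial_np=0$. The field $W-\nabla p$ is divergence-free and tangent to the boundary of the disk. It is therefore orthogonal to all gradients, and it equals $J\nabla q$ for some $q$ vanishing on $\partial\Sigma$. Expanding $W=\nabla p+J\nabla q$, we find $\|W\|^2=\|\nabla p\|^2+\|\nabla q\|^2$ and
\begin{equation*}
\int JW\cdot\overline W=\int J\nabla p\cdot\nabla\overline p+2i\operatorname{Im}\int\nabla p\cdot\nabla\overline q.
\end{equation*}
For every smooth $v$, integration by parts gives
\begin{equation*}
\Big|\int\nabla p\cdot\nabla\overline v\Big|=\Big|\int(\Div W)\,\overline{(v-\langle v\rangle)}\Big|\le\|\Div W\|\,\|v-\langle v\rangle\|.
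\end{equation*}
We apply this with $v=p$ and $v=q$, noting that $|J\nabla p\cdot\nabla\overline p|\le|\nabla p|^2$. By Lemma \ref{lem:poincare} and the Cauchy--Schwarz inequality,
\begin{align*}
\Big|\int JW\cdot\overline W\Big|&\le a\,\|\Div W\|\Big(\frac{\|\nabla p\|}{1.84}+\frac{2\|\nabla q\|}{3.83}\Big)\\
&\le a\Big(\frac1{1.84^2}+\frac4{3.83^2}\Big)^{1/2}\|\Div W\|\,\|W\|.
\end{align*}
The sum in the last bracket is less than $0.296+0.273<4/7$. \qed

\section{Proof of Lemma \ref{lem:twist}}\label{sec:twist}

By density we may assume that $u\in C^\infty_c(\Int\Sigma)$. For $\mu>0$, set
\begin{equation*}
\theta=\varphi+\frac{z}{\mu b^2},\qquad A=u\,(\cos\theta\,e_z-\mu r\sin\theta\,e_r),\qquad B=\curl A.
\end{equation*}
The field $A$ is smooth and compactly supported in $\Int\cR$, so $B\in\cB(\cR)$. By \eqref{eq:curl},
\begin{equation*}
B=-\frac ur\sin\theta\,e_r-\Big[\Big(\partial_ru+\frac{ru}{b^2}\Big)\cos\theta+\mu r\,\partial_zu\,\sin\theta\Big]e_\varphi+\mu u\cos\theta\,e_z.
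\end{equation*}
In particular $A\cdot B=\mu u^2$. Integrating by parts and using Amp\`ere's law $\curl\BS(B)=B$, we obtain
\begin{equation*}
\cH(B)=\int_\cR A\cdot\curl\BS(B)=\int_\cR A\cdot B=2\pi\mu.
\end{equation*}
For the energy, integrating first in $\varphi$ gives
\begin{equation*}
\frac{\cE(B)}{\pi}=\Big\|\frac ur\Big\|_r^2+\Big\|\partial_ru+\frac{ru}{b^2}\Big\|_r^2+\mu^2\big(1+\|r\,\partial_zu\|_r^2\big).
\end{equation*}
The gain comes from the cross term in the second square. Indeed, $\int_\Sigma r^2\,\partial_r(u^2)\,dr\,dz=-2\|u\|_r^2=-2$ and $r\le b$, so
\begin{equation*}
\Big\|\partial_ru+\frac{ru}{b^2}\Big\|_r^2=\|\partial_ru\|_r^2-\frac2{b^2}+\frac{\|ru\|_r^2}{b^4}\le\|\partial_ru\|_r^2-\frac1{b^2}.
\end{equation*}
The variational inequality \eqref{eq:var} now yields
\begin{equation*}
2\lambda_1\le\frac1\mu\Big(Q(u)-\frac1{b^2}\Big)+\mu\big(1+b^2\|\partial_zu\|_r^2\big).
\end{equation*}
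Both brackets are positive, and minimising over $\mu>0$ proves the lemma. \qed

\end{document}
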